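\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Exact Revelation Gap for Budgeted Agents\\
(Prior-independent Optimality of the Clinching Auction)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The revelation gap measures what a prior-independent designer loses by insisting on truthful mechanisms. Feng and Hartline (2018) introduced it for welfare maximization in a single-item auction with i.i.d.\ regular agents who have a common public budget, and placed it in $[1.013,e]$. We determine it exactly. In the worst case over the number of agents, it equals
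\[
\beta=\max_{\mu>0}\ \frac{e^\mu-1}{e^\mu-\mu^2/2-(1+\mu)e^{-\mu}}\approx 1.284 .
\]
The clinching auction is a $\beta$-approximation for every number of agents. No revelation mechanism has a better guarantee as the number of agents grows, even if it need only be Bayesian incentive compatible on regular distributions.

We also narrow the two-agent gap to $[8/7,27/23]$, and improve the guarantee of the clinching auction on irregular distributions from $2e$ to $2\beta$.
\end{abstract}

\section{Introduction}

A designer who knows the prior loses nothing by restricting attention to truthful mechanisms, because she can play the agents' equilibrium strategies on their behalf. A designer who does not know the prior cannot compute these strategies. She may therefore do better with a non-truthful mechanism, which leaves the task of adapting to the prior with the agents. \citet{FH18} named the resulting ratio of worst-case guarantees the \emph{revelation gap}.

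Their example is the sale of one item to maximize welfare, when values are i.i.d.\ with a concave distribution function and all agents have the same public budget. The all-pay auction makes no reference to the prior, yet its equilibrium is optimal for each such prior \citep{Mas00}. The gap is thus the best approximation factor of a prior-independent revelation mechanism. Feng and Hartline bounded it below by $1.013$, using two uniform agents, and above by $e$, using the clinching auction. The recent survey of \citet[Section 6.3]{Har26} reports the same bounds, and we know of no improvement to either.

\paragraph{Main Results.}
We show that the revelation gap, in the worst case over the number $n$ of agents, is exactly
\begin{equation}\label{eq:beta}
\beta=\max_{\mu>0}\ \frac{e^\mu-1}{e^\mu-\mu^2/2-(1+\mu)e^{-\mu}},
\qquad 1.2841<\beta<1.2842 .
\end{equation}
This follows from two results. First, the clinching auction is a $\beta$-approximation for every $n$ (Theorem~\ref{thm:upper}). Second, as $n\to\infty$, no revelation mechanism has a factor below $\beta$ (Theorem~\ref{thm:lower}). The clinching auction is therefore an optimal prior-independent revelation mechanism in the worst case over $n$.

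The constant comes from the following instance, with budget one. A crowd of low agents has values just below $t$, and a Poisson number $N$ of agents, with mean $\mu$, have far higher values. The all-pay auction charges a high agent only for her \emph{average} chance of winning, $z=(1-e^{-\mu})/\mu$. It excludes the crowd as long as $tz\le 1$. A revelation mechanism must meet the budget for each value of $N$ separately, so it can give a high agent only about $1/t$ of the item. At $t=1/z$ the high agents receive $\E[\min(1,Nz)]$ in total, instead of $1-e^{-\mu}$. The ratio of these quantities is largest near $\mu=2.15$, where it equals $\beta$.

For the upper bound we show that no instance is worse. The analysis of \citet{FH18} passes through an ex ante relaxation, which is itself lossy. We instead compare the clinching and all-pay auctions directly, one quantile threshold at a time. The budget constraint of the all-pay auction becomes a linear inequality in the expected highest value below the threshold, and this inequality controls how much of the item the clinching auction gives to agents below the threshold.

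The lower bound faces a different obstacle. With more than two agents, Bayesian incentive compatibility for all i.i.d.\ priors is weaker than dominant strategy incentive compatibility, so a bound for the latter does not bound the gap. We show that the payment identity nonetheless holds conditionally on the number of high agents, and that this identity suffices.

\paragraph{Extensions.}
The hard distributions do not depend on the mechanism. Consequently $\beta$ is also the worst-case ratio between the optimal Bayesian and the optimal dominant strategy mechanism when \emph{both} know the prior (Corollary~\ref{cor:dsic}). For two agents, the setting of the earlier lower bound, we show that the gap lies between $8/7\approx1.143$ and $27/23\approx1.174$. For irregular distributions we show that the clinching auction is a $2\beta<2.57$ approximation, improving on $2e\approx5.44$.

\paragraph{Important Directions.}
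We do not determine the gap for any fixed $n$. For irregular distributions, the factor of the clinching auction remains open between the lower bound of $2$ reported by \citet{FH18} and $2\beta$. It would also be interesting to know whether the same constant governs position environments.

\paragraph{Other Related Work.}
Optimal auctions with a public budget are due to \citet{LR96} and \citet{Mas00}; see also \citet{AFHH13} and \citet{PV14}. The clinching auction of \citet{Aus04} was adapted to budgets by \citet{DLN08} and studied for a divisible good by \citet{BCMX10}. \citet{DHH13} gave its closed form under a common budget and showed that it 2-approximates the optimal envy-free welfare. \citet{DP14} showed that it 2-approximates liquid welfare. Both benchmarks differ from the Bayesian optimum considered here.

\citet{FHL21} proved a revelation gap for pricing from samples. Optimal prior-independent truthful auctions for two-agent revenue maximization were found by \citet{AB18} and \citet{HJL20}. \citet{Har26} measures the gap as the fraction of the guarantee that is lost. In that convention our result is $1-1/\beta\approx0.221$, where the previous range was $[0.01,1-1/e]$.

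\paragraph{Organization.}
Section~\ref{s:prelim} sets up the model. Section~\ref{s:clinch} analyzes the clinching auction, Section~\ref{s:lower} proves the lower bound, and Section~\ref{s:gap} combines them. Sections~\ref{s:two} and~\ref{s:irr} treat two agents and irregular distributions. Appendix~\ref{app:const} evaluates the constant.

\section{Preliminaries}\label{s:prelim}

\paragraph{Model for auctions with budgets}
There is one item and there are $n\ge2$ agents. Their values are i.i.d.\ from a distribution $F$ with bounded support in $[0,\infty)$. We call $F$ \emph{regular} if its support is an interval $[0,h]$ on which $F$ is concave; this is public-budget regularity in the sense of \citet{FH18}. We scale money so that the common budget is $1$.

A mechanism determines allocation probabilities $x_i\ge0$ with $\sum_i x_i\le1$ and payments $p_i\in[0,1]$. Agent $i$ has utility $v_ix_i-p_i$, and the welfare is $\E[\sum_i v_ix_i]$. As usual in this model, payments are non-negative, since subsidies would undo the budget constraint.

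\paragraph{Basic auction theory}
We abbreviate Bayesian and dominant strategy incentive compatibility by BIC and DSIC, and individual rationality by IR. Let $\OPT(F)$ be the highest welfare of a mechanism that is BIC and interim IR for $F$. If $F$ has support $[0,h]$, the interim rules of such a mechanism satisfy the payment identity of \citet{Mye81},
\begin{equation}\label{eq:pay}
p_i(v)=v\,x_i(v)-\int_0^v x_i(s)\,ds\qquad(0\le v\le h).
\end{equation}
There is no additive constant because IR and non-negativity force $p_i(0)=0$.

\begin{definition}
A \emph{prior-independent revelation mechanism} is a direct mechanism, which may depend on $n$, that is BIC and interim IR for every regular $F$.
\end{definition}

This class contains the mechanisms that are BIC and interim IR for all i.i.d.\ priors, which in turn contain the DSIC and ex post IR mechanisms. Our upper bounds use the smallest of these three classes and our lower bounds hold for the largest, so the choice among them does not matter.

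Give each agent an independent uniform \emph{quantile} $q\in[0,1]$ and the value $v(q)=\inf\{v\ge0:F(v)\ge1-q\}$. The \emph{cumulative allocation} $A(q)$ of a mechanism is the expected total allocation to agents with quantile at most $q$. Since $v(q)>s$ exactly when $q<1-F(s)$, the welfare equals
\begin{equation}\label{eq:wel}
\int_0^\infty A(1-F(s))\,ds .
\end{equation}
Every mechanism has $A(q)\le Y(q):=1-(1-q)^n$.

\paragraph{Optimal auctions with budgets}
Consider the rule that pools the quantiles in $[0,q]$ and otherwise serves the highest value. A pooled agent wins with probability $z_n(q)=Y(q)/(nq)$. The payment identity charges her
\[
P(q)=\int_0^{v(q)}\bigl(z_n(q)-F(s)^{n-1}\bigr)\,ds .
\]
The integrand is non-negative, as $F(s)^{n-1}\le(1-q)^{n-1}\le z_n(q)$ for $s<v(q)$. Both $v$ and $z_n$ are non-increasing, so $P$ is non-increasing, and $P(1)=0$. For any $F$, define
\[
q^\dagger=\inf\{q\in(0,1]:P(q)\le1\},\qquad
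A^\star(q)=\begin{cases} nq\,z_n(q^\dagger)&\text{if } q<q^\dagger,\\ Y(q)&\text{if } q\ge q^\dagger.\end{cases}
\]

\begin{theorem}[\citealp{Mas00}; see {\citealp[Section 2]{FH18}}]\label{thm:maskin}
For regular $F$, the equilibrium of the all-pay auction has cumulative allocation $A^\star$ and welfare $\OPT(F)$.
\end{theorem}

\paragraph{The Poisson constant}
Let $K_\mu$ be a Poisson variable of mean $\mu>0$ conditioned to be positive. Throughout, we write
\[
r=\frac{e^\mu-1-\mu}{\mu}=\sum_{i\ge1}\frac{\mu^i}{(i+1)!},\qquad
c_j=\frac{\mu^{j-1}}{j!},\qquad
z=\frac{1-e^{-\mu}}{\mu}=(1+r)e^{-\mu}.
\]
Then $\Pr[K_\mu=j]=c_j/(1+r)$ and $\E[K_\mu]=1/z$. This mean increases from $1$ to $\infty$ with $\mu$. Define
\[
\ell(\mu)=\E\bigl[(1-zK_\mu)_+\bigr],\qquad \ell^\star=\sup_{\mu>0}\ell(\mu).
\]

\begin{lemma}\label{lem:const}
The supremum is attained, $0.22125<\ell^\star<0.2213$, and $\beta=1/(1-\ell^\star)$.
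\end{lemma}

The proof is in Appendix~\ref{app:const}.

\section{Welfare Approximation of the Clinching Auction}\label{s:clinch}

In this section we prove that the clinching auction is a $\beta$-approximation. Regularity is used only in the last step, to identify $A^\star$ with the optimum.

\begin{definition}[clinching auction]
A price $p$ rises continuously from zero. An agent leaves when $p$ reaches her report; tied agents leave one at a time in random order. An active agent with remaining budget $b$ demands $b/p$. Whenever the remaining supply exceeds the total demand of the other active agents, an active agent buys the difference at price $p$.
\end{definition}

\begin{proposition}[\citealp{DLN08,BCMX10}]
With public budgets, the clinching auction is DSIC and ex post IR, respects the budgets, and allocates the whole item.
\end{proposition}

In the analysis we break ties by quantile, which has the same distribution as a random order. From now on $A$ denotes the cumulative allocation of the clinching auction. An agent with a smaller quantile leaves later, and purchases are never revoked. So her allocation is non-increasing in her quantile, and $A$ is concave with $A(0)=0$ and $A(1)=1$.

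Our approach is to fix a quantile $q$ with $P(q)\le1$ and call the agents with quantile at most $q$ \emph{high}. The all-pay auction serves a high agent whenever there is one. We show that, given that there is a high agent, the clinching auction gives the other agents at most $\ell^\star$ in expectation.

\subsection*{The Ex Post Loss}

Let $v_{(1)}\ge\dots\ge v_{(n)}$ be the sorted values, with $v_{(n+1)}=0$. The next lemma is the single-item case of the closed form of \citet{DHH13}. We derive it for completeness.

\begin{lemma}\label{lem:form}
Let $k$ be the largest index in $\{1,\dots,n\}$ with $v_{(k)}\ge k-1$. Only the top $k$ agents receive anything. If $k\ge2$, then with $p_0=\max(v_{(k+1)},k-1)$ each of the top $k-1$ agents receives
\[
y=\frac1k+\Bigl(\frac1{p_0}-\frac1k\Bigr)\Bigl(\frac{p_0}{v_{(k)}}\Bigr)^k\ \ge\ \frac1{v_{(k)}} .
\]
\end{lemma}

\begin{proof}
While $i>k$ agents are active, $p\le v_{(i)}<i-1$. Any $i-1$ of them then demand more than the item, so nothing is sold. This proves the first claim.

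Let $k\ge2$. Sales begin at the price $p_0\in[k-1,k)$, where each of the $k$ active agents buys $1-(k-1)/p_0$. This leaves each with budget $b=k-p_0$, and leaves supply $S=(k-1)b/p_0$. Further purchases maintain $S=(k-1)b/p$. If each agent buys $dx$, then $dS=-k\,dx$ and $db=-p\,dx$, so $dx=S\,dp/p$. Hence
\[
S(p)=(k-1)(k/p_0-1)(p_0/p)^k .
\]
When the $k$th agent leaves, each of the others buys $S/(k-1)=b/p$. Thus $y=(1-S)/k+S/(k-1)$ with $S=S(v_{(k)})$, which is the stated formula. These agents spend their whole budgets at prices at most $v_{(k)}$, so $y\ge1/v_{(k)}$.
\end{proof}

Let $L_j$ be the total allocation to agents outside the top $j$. We read $(1-j/w)_+$ as zero when $w=0$. Fix
\[
\alpha=0.1925,\qquad\gamma=0.123 .
\]

\begin{lemma}\label{lem:loss}
On every value profile, (a) $L_j\le(1-j/v_{(j+1)})_+$ for all $j\ge1$, and (b) $L_1\le\alpha v_{(2)}+\gamma(v_{(3)}-1)_+$.
\end{lemma}

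\begin{proof}
(a) If $j\ge k$, then $L_j=0$. Otherwise $L_j=1-jy\le1-j/v_{(k)}\le1-j/v_{(j+1)}$.

(b) For all $w>0$,
\begin{equation}\label{eq:lines}
\tfrac12(1-w^{-2})\le\alpha w,\qquad 1-1/w\le\alpha w+\gamma(w-1).
\end{equation}
The first inequality holds because $\max_w(1-w^{-2})/(2w)=1/(3\sqrt3)<\alpha$. The second follows from AM--GM, because $4(\alpha+\gamma)=1.262>(1+\gamma)^2$.

If $k=1$, then $L_1=0$. If $k\ge3$, then $L_1\le1-1/v_{(3)}$, and we apply the second inequality at $w=v_{(3)}$. If $k=2$, put $w=v_{(2)}$. Then $p_0=1+(v_{(3)}-1)_+\in[1,w]$ and
\[
L_1-\gamma(p_0-1)=\frac12-\frac{p_0(2-p_0)}{2w^2}-\gamma(p_0-1).
\]
The right side is convex in $p_0$. By \eqref{eq:lines} it is at most $\alpha w$ at $p_0=1$ and at $p_0=w$, and hence on all of $[1,w]$.
\end{proof}

Part (a) is tight on the worst instance. It is too weak when high agents are rare, and there we use part (b) together with independence.

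\begin{lemma}\label{lem:second}
Let $W_1\ge W_2$ be the two largest of finitely many i.i.d.\ non-negative variables, with $W_2=0$ if there is only one. If $m=\E[W_1]\le6/5$, then
\[
\E[\alpha W_1+\gamma(W_2-1)_+]\le0.221\,m .
\]
\end{lemma}

\begin{proof}
Let $G=G(s)=\Pr[W_1>s]$. We first show that $\Pr[W_2>s]\le G^2/(2-G)$. This is trivial if $G=1$. Otherwise, suppose there are $d$ variables, each exceeding $s$ with probability $\theta<1$. Exactly one of them exceeds $s$ with probability
\[
(1-G)\frac{d\,\theta}{1-\theta}\ \ge\ (1-G)\ln\frac1{1-G}\ \ge\ (1-G)\frac{2G}{2-G}.
\]
Subtracting this from $G$ gives the claim.

Now put $g=G(1)$. We have $G(s)\le g$ for $s\ge1$, and $\int_1^\infty G\le m-g$. Hence
\[
\E[(W_2-1)_+]\le\frac{g(m-g)}{2-g}\le m\,\frac{g(1-5g/6)}{2-g}\le0.226\,m .
\]
The last step holds because $\frac56g^2-1.226g+0.452$ has negative discriminant. Finally, $\alpha+0.226\gamma<0.221$.
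\end{proof}

\subsection*{Reduction to a Poisson Number of High Agents}

The following comparison is a standard consequence of relative log-concavity; cf.\ \citet{Whi85}.

\begin{lemma}\label{lem:poisson}
Let $K$ be a binomial $(n,q)$ variable conditioned to be positive, where $0<q<1$. Choose $\mu$ with $\E[K_\mu]=\E[K]$. Then $\Pr[K=1]\le\Pr[K_\mu=1]$, and $\E[\phi(K)]\le\E[\phi(K_\mu)]$ for every bounded convex $\phi$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
Let $d_j=\Pr[K=j]-\Pr[K_\mu=j]$, so that $\sum_j d_j=\sum_j jd_j=0$. The ratio of the two probabilities has the form $C\theta^j/(n-j)!$ for $1\le j\le n$ and is zero afterwards. It is log-concave, so $I=\{j\ge1:d_j\ge0\}$ is a non-empty finite interval.

If $I=\{1,\dots,i\}$, then $\sum_j(j-i)d_j<0$, a contradiction. So $d_1<0$. Next, subtract from $\phi$ the affine function that agrees with it at the endpoints of $I$ (a supporting line if $|I|=1$). The difference is non-positive on $I$ and non-negative off $I$. Hence $\sum_j\phi(j)d_j\le0$.
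\end{proof}

\begin{lemma}\label{lem:reduce}
Let $0<q<1$, $v(q)>0$ and $P(q)\le1$, and put $R=1-A(q)/Y(q)$. There are $\mu>0$, $t>1$ and $m\in[0,t]$ with
\begin{equation}\label{eq:constraint}
m+rt=e^\mu
\end{equation}
such that the following hold, where $\delta=1-m/t$ and $\kappa_j=\min(j/t,\,1-j/t)$.
\begin{enumerate}
\item[(i)] $\displaystyle(1+r)R\le\sum_{1\le j<t}c_j\min\Bigl\{\frac m{4j},\ 1-\frac jt-\kappa_j\delta\Bigr\}$.
\item[(ii)] If $m\le6/5$, then $(1+r)R\le m(0.221+r/8)$. If also $t\le2$, then $(1+r)R\le0.221\,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the number of high agents, conditioned to be positive. Then $R=\E[L_K]$ under this conditioning. Let $t=v(q)$. Let $W_1\ge W_2$ be the two largest of $n-1$ independent values, each conditioned on having quantile above $q$, drawn independently of $K$. They lie in $[0,t]$. Put $m=\E[W_1]$.

\emph{The budget.} For $s<t$ we have $F(s)^{n-1}=(1-q)^{n-1}\Pr[W_1\le s]$. So $P(q)=tz_n(q)-(1-q)^{n-1}(t-m)$. Moreover, $\E[K]=1/z_n(q)$ and $\Pr[K=1]=(1-q)^{n-1}/z_n(q)$. Thus $P(q)\le1$ says that
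\begin{equation}\label{eq:budget}
t-\Pr[K=1]\,(t-m)\le\E[K].
\end{equation}
Take $\mu$ as in Lemma~\ref{lem:poisson}. Since $t\ge m$, inequality \eqref{eq:budget} remains true with $K_\mu$ in place of $K$. Multiplying it by $1+r$ gives $m+rt\le e^\mu$.

\emph{The loss.} Given $K=j$, the value $v_{(j+1)}$ is the largest of $n-j\le n-1$ low values, so it is stochastically dominated by $W_1$. Given $K=1$, the pair $(v_{(2)},v_{(3)})$ is distributed as $(W_1,W_2)$. Put $e_j=\E[(1-j/W_1)_+]$. Lemma~\ref{lem:loss} gives the two bounds below; the first also uses Lemma~\ref{lem:poisson} and convexity of $(1-j/w)_+$ in $j$.
\begin{align}
R&\le\sum_{j\ge1}\Pr[K_\mu=j]\,e_j,\label{eq:R1}\\
R&\le\Pr[K=1]\,\E[\alpha W_1+\gamma(W_2-1)_+]+\sum_{j\ge2}\Pr[K=j]\,e_j.\label{eq:R2}
\end{align}
Both right sides can only grow if $W_1,W_2,t,m$ are multiplied by a common factor at least one. We rescale in this way so that \eqref{eq:constraint} holds. Then $t\ge e^\mu/(1+r)=1/z>1$.

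\emph{Linear bounds.} For $j\ge t$ we have $e_j=0$. For $j<t$ and $0\le w\le t$,
\[
(1-j/w)_+\le\frac{w}{4j}\qquad\text{and}\qquad(1-j/w)_+\le1-\frac jt-\kappa_j\Bigl(1-\frac wt\Bigr).
\]
The first is AM--GM. For $j\le t/2$, the second bound is the tangent to the concave function $1-j/w$ at $w=t$, and this tangent is non-negative on $[0,t]$. For $j\ge t/2$, the second bound equals $w(t-j)/t^2$, and it holds because $(w-j)/w^2$ increases on $(0,2j]$. Taking expectations and using \eqref{eq:R1} gives (i).

For (ii), apply Lemma~\ref{lem:second} in \eqref{eq:R2}. For $j\ge2$ we have $e_j\le m/8$, and $e_j=0$ if $t\le2$. The claim follows since $\Pr[K=1]\le1/(1+r)$ and $0.221>1/8$.
\end{proof}

\subsection*{The Worst Case}

It remains to optimize over $\mu$ and $t$. For large $\mu$ the worst case is $m=t$, which is the crowd of the introduction. For the other values of $\mu$ the loss is at most $0.221<\ell^\star$.

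\begin{lemma}\label{lem:cases}
The conclusions of Lemma~\ref{lem:reduce} imply $R\le\max\{\ell(\mu),\,0.221\}\le\ell^\star$.
\end{lemma}

\begin{proof}
We use the following values, rounded to five decimals.
\[
\begin{array}{c|ccccc}
\mu&1/3&1&1.7&2&9/4\\\hline
e^\mu&1.39561&2.71828&5.47395&7.38906&9.48774\\
r&0.18684&0.71828&1.63173&2.19453&2.77233
\end{array}
\]
We divide the range of $t$ into $(1,2]$, $(2,3]$ and $(3,\infty)$. Call $\mu$ \emph{large} if it is at least $1$, $1.7$ or $9/4$, respectively.

\medskip\noindent\textbf{Large $\mu$.}
Equation \eqref{eq:constraint} says that $1/t=z-\delta e^{-\mu}$. In particular, $re^{-\mu}\le1/t\le z$. Substituting $1-j/t=1-jz+j\delta e^{-\mu}$ in (i) gives
\[
R\le\ell(\mu)-\frac{\delta D}{1+r},\qquad\text{where } D=\sum_{1\le j<t}c_j(\kappa_j-je^{-\mu}).
\]
It suffices to show that $D\ge0$.

\emph{Case $t\le2$, $\mu\ge1$.} Here $D=1-1/t-e^{-\mu}\ge1-z-e^{-\mu}$. The last expression increases in $\mu$ and vanishes at $\mu=1$.

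\emph{Case $2<t\le3$, $\mu\ge1.7$.} Here $\kappa_1=1/t$ and $\kappa_2=1-2/t$. Using $1/t\le z$,
\[
D=\frac\mu2-\frac{\mu-1}t-(1+\mu)e^{-\mu}\ \ge\ \frac\mu2+z-1-\mu e^{-\mu}.
\]
The derivative of $z=\int_0^1e^{-\mu s}ds$ is at least $-1/2$, so the right side increases for $\mu\ge1$. At $\mu=1.7$ it exceeds $0.02$.

\emph{Case $t>3$, $\mu\ge9/4$.} Let $J\ge3$ be the largest integer below $t$, and let $C=\sum_{j=1}^{J-1}c_j\ge1+\mu/2$. We have $\kappa_j\ge1/t\ge re^{-\mu}$ for $j<J$, and $\kappa_J\ge0$. Also $\sum_{j=1}^Jjc_j=1+\mu C$. Hence
\[
e^\mu D\ge C(r-\mu)-1 .
\]
At $\mu=9/4$ we have $r-\mu>0.52$. Since $r/\mu$ is increasing, this persists for larger $\mu$. As $C>2$, we get $D>0$.

\medskip\noindent\textbf{Small $\mu$.}
Let $\mu\le1/3$. Since $m\le t$, equation \eqref{eq:constraint} gives $m\le e^\mu/(1+r)=1/z<1.18$, so (ii) applies.

If $t\le2$, then $R\le0.221\,e^\mu/(1+r)^2\le0.221$, because $1+r=(e^\mu-1)/\mu\ge e^{\mu/2}$.

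If $t>2$, we use $e^\mu=1+\mu+\mu r$ and $\mu\le2r$ to get $m\le e^\mu-2r\le1+r/3$. Then $R\le0.221$, because $(1+r/3)(0.221+r/8)\le0.221(1+r)$ for $0\le r\le1/2$.

\medskip\noindent\textbf{Intermediate $\mu$.}
We show that $R\le0.221$ in the three remaining cases. Each function of $\mu$ that we call convex has a power series whose coefficients of degree two and higher are non-negative. It is then enough to check the endpoints of an interval.

\emph{Case $t\le2$, $1/3\le\mu\le1$.} Put $u=1/t$. By (i) and \eqref{eq:constraint},
\[
(1+r)R\le(1-u)\,um=(1-u)(ue^\mu-r).
\]
If $u>4/5$, then $R\le1-u<0.221$, since $um\le1$. So fix $u\in[1/2,4/5]$ and consider
\[
f(\mu)=(1-u)(ue^\mu-r)-0.221(1+r).
\]
For $i\ge2$, the coefficient of $\mu^i/i!$ is $u(1-u)-(1.221-u)/(i+1)$. This is non-negative because $4u-3u^2\ge1.25$ on $[1/2,4/5]$. So $f$ is convex. Maximizing over $u$ shows that
\[
f(\mu)\le\frac{(e^\mu-r)^2}{4e^\mu}-0.221(1+r).
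\]
The right side is below $0.2618-0.2622$ at $\mu=1/3$ and below $0.368-0.379$ at $\mu=1$. Hence $f<0$ on $[1/3,1]$.

\emph{Case $2<t\le3$, $1/3\le\mu\le1.7$.} Put $x=\mu(t-2)/2$, $m_0=e^\mu-2r$ and $\theta=2r/\mu\ge1$, so that $m=m_0-\theta x$. In (i), bound the first term by $m/4$ and the second by $(\mu/2)\,m(t-2)/t^2\le mx/4$. This gives
\[
4(1+r)R\le(m_0-\theta x)(1+x)\le m_0+\tfrac14(m_0-\theta)_+^2 .
\]
The function $m_0-\theta$ is convex, vanishes at $0$, and is below $0.3$ at $1.7$. So the right side is at most $m_0+0.0225$. This is at most $0.884(1+r)$ provided that $e^\mu-2.884r\le0.8615$. The function $e^\mu-2.884r$ is convex, and it is below $0.857$ at $1/3$ and below $0.769$ at $1.7$. Hence $R\le0.221$.

\emph{Case $t>3$, $1/3\le\mu\le9/4$.} Here $m\le e^\mu-3r$. This function is convex, equals $1$ at $0$, and is below $0.81$ at $2$ and below $1.18$ at $9/4$. For $\mu\le2$ we get $m\le1$, and (ii) gives $R\le0.221$. For $2\le\mu\le9/4$ we get $m\le1.2$ and $r\ge2$, and (ii) gives $R\le1.2\,(0.221+1/4)/3<0.19$.
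\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:upper}
For every $n\ge2$ and every $F$, the clinching auction satisfies $A(q)\ge A^\star(q)/\beta$ for all $q\in[0,1]$. In particular, for regular $F$ its welfare is at least $\OPT(F)/\beta$.
\end{theorem}

\begin{proof}
Let $q^\dagger<q<1$, so that $P(q)\le1$. If $v(q)=0$, then $A(q)=Y(q)$ by Lemma~\ref{lem:loss}(a). Otherwise Lemmas~\ref{lem:reduce} and~\ref{lem:cases} give
\[
A(q)\ge(1-\ell^\star)Y(q)=A^\star(q)/\beta .
\]
By continuity and $A(1)=1$, the bound holds on $[q^\dagger,1]$. On $[0,q^\dagger]$ the function $A$ is concave, $A^\star$ is linear, and both vanish at $0$, so the bound holds there too. The welfare claim follows from \eqref{eq:wel} and Theorem~\ref{thm:maskin}.
\end{proof}

\section{Welfare Approximation of Revelation Mechanisms}\label{s:lower}

In this section we prove the matching lower bound. For $0<t<H$ and $q\in(0,1)$, let
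\[
F_q=(1-q)\,U[0,t]+q\,U[0,H],
\]
where $U$ denotes a uniform distribution. The density of $F_q$ is non-increasing, so $F_q$ is regular with support $[0,H]$. Call an agent a \emph{tail} agent if her value is drawn from the second component.

Fix a direct mechanism. Let $x_{i,k}(v)$ and $p_{i,k}(v)$ be the expected allocation and payment of agent $i$ when she reports $v$, given that exactly $k$ of the other agents are tail agents. These functions do not depend on $q$. Let $a_{i,k}$ and $b_{i,k}$ be the averages of $x_{i,k}$ over $[0,H]$ and over $[0,t]$.

Deducing conditional constraints from incentive compatibility under many priors is a familiar idea. \citet{FH18} do so for two agents using point masses, and \citet{DM20} do so for random assignment. Here we vary only the mixing weight, and we do not need monotonicity.

\begin{lemma}\label{lem:cond}
If the mechanism is BIC and interim IR for every $F_q$ with $q\in(0,1)$, then for all $i$ and $0\le k\le n-1$,
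\[
a_{i,k}\le b_{i,k}+\frac1t
\qquad\text{and}\qquad
\frac1H\int_0^Hv\,x_{i,k}(v)\,dv\le\frac H2\,a_{i,k}+1 .
\]
\end{lemma}

\begin{proof}
For each $v\in[0,H]$, the payment identity \eqref{eq:pay} under $F_q$ reads
\[
\sum_{k=0}^{n-1}\binom{n-1}kq^k(1-q)^{n-1-k}\Bigl(p_{i,k}(v)-v\,x_{i,k}(v)+\int_0^vx_{i,k}(s)\,ds\Bigr)=0 .
\]
This holds for all $q\in(0,1)$, and the polynomials $q^k(1-q)^{n-1-k}$ are linearly independent. So each bracket vanishes.

Drop the subscripts and put $\bar x(v)=\frac1v\int_0^vx(s)\,ds$. Then $x(v)=\bar x(v)+p(v)/v$. The function $\bar x$ is locally absolutely continuous on $(0,H]$, and almost everywhere
\[
\bar x'(v)=p(v)/v^2\in[0,1/v^2].
\]
Integrating from $t$ to $H$ gives the first inequality. Since $\bar x$ is non-decreasing, we also have $v\,x(v)\le v\,\bar x(H)+1$. Averaging over $v\in[0,H]$ gives the second.
\end{proof}

The first inequality limits how much more a tail agent can receive than a member of the crowd. The second says that the mechanism gains almost nothing by discriminating among tail agents.

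\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ and all sufficiently large $n$, there is a regular $F$ on which every prior-independent revelation mechanism has welfare at most $\OPT(F)/(\beta-\varepsilon)$.
\end{theorem}

\begin{proof}
Let $\mu$ attain $\ell^\star$ and let $n>\mu$. Put $Y_n=1-(1-\mu/n)^n$ and $t=\mu/Y_n$. For large $H$, take $F=F_q$ with $q=(\mu/n)/(1-t/H)$. A value then exceeds $t$ with probability exactly $\mu/n$.

\emph{The optimum.} Offer each agent a ticket for the price $1$, and give the item to a uniformly random ticket holder. If exactly the agents with values above $t$ buy, a ticket wins with probability $Y_n/\mu=1/t$. So this behavior is an equilibrium, and $\OPT(F)\ge Y_nH/2$.

\emph{Revelation mechanisms.} Let $a_k$ and $b_k$ be the averages of $a_{i,k}$ and $b_{i,k}$ over the agents $i$. Given that there are exactly $j$ tail agents, the tail agents receive $ja_{j-1}$ in total in expectation, and the others receive $(n-j)b_j$. Each total is at most one. With Lemma~\ref{lem:cond}, this gives for $1\le j\le n$
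\[
ja_{j-1}\le\phi_n(j):=\min\Bigl\{1,\ \frac jt+\frac j{n-j+1}\Bigr\}.
\]
By the second inequality of the lemma, the conditional welfare of the tail agents is at most $(H/2)\phi_n(j)+j$. The other agents contribute at most $t$. So, with $\phi_n(0)=0$, the welfare is at most
\[
\frac H2\,\E[\phi_n(N)]+n+t,\qquad N\sim\mathrm{Bin}(n,q).
\]

As $H\to\infty$, the ratio of our two bounds tends to $Y_n/\E[\phi_n(N_n)]$, where $N_n\sim\mathrm{Bin}(n,\mu/n)$. Now let $n\to\infty$. Then $Y_n\to1-e^{-\mu}$, the law of $N_n$ tends to the Poisson law of mean $\mu$, and $\phi_n(j)\to\min(1,jz)$ for each $j$. Since $0\le\phi_n\le1$, the ratio tends to
\[
\frac1{\E[\min(1,zK_\mu)]}=\frac1{1-\ell(\mu)}=\beta .\qedhere
\]
\end{proof}

\section{Revelation Gap}\label{s:gap}

The \emph{prior-independent approximation} of a mechanism is the supremum, over regular $F$, of $\OPT(F)$ divided by its equilibrium welfare under $F$.

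\begin{definition}[\citealp{FH18}]
The \emph{revelation gap} $\Gamma_n$ for $n$ agents is the infimum of the prior-independent approximation over revelation mechanisms, divided by its infimum over all mechanisms.
\end{definition}

\begin{theorem}\label{thm:gap}
For welfare maximization with i.i.d.\ public-budget regular agents,
\[
\sup_{n\ge2}\Gamma_n=\lim_{n\to\infty}\Gamma_n=\beta .
\]
The clinching auction attains this worst-case guarantee.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:maskin}, the infimum over all mechanisms is one. Theorem~\ref{thm:upper} then gives $\Gamma_n\le\beta$ for every $n$, and Theorem~\ref{thm:lower} gives $\liminf_n\Gamma_n\ge\beta$.
\end{proof}

In the worst case, knowing the prior does not help a dominant strategy mechanism.

\begin{corollary}\label{cor:dsic}
Let $\OPT_{\mathrm{DSIC}}(F)$ be the optimal welfare of a DSIC and ex post IR mechanism designed for $F$. The supremum of $\OPT(F)/\OPT_{\mathrm{DSIC}}(F)$ over all $n$ and all regular $F$ is $\beta$.
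\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. A DSIC and ex post IR mechanism on $[0,H]^n$ is BIC and interim IR for every $F_q$. So Lemma~\ref{lem:cond} and the proof of Theorem~\ref{thm:lower} apply to it.
\end{proof}

\section{Revelation Gap for Two Agents}\label{s:two}

The same tools give nearly matching bounds when $n=2$.

\begin{theorem}
$8/7\le\Gamma_2\le27/23$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $F$ be regular and $q^\dagger<q<1$. As in Theorem~\ref{thm:upper}, it suffices to show that $R=1-A(q)/Y(q)$ is at most $4/27$. Use the notation in the proof of Lemma~\ref{lem:reduce}, before rescaling, and put $\pi=\Pr[K=1]$. By Lemma~\ref{lem:form},
\[
R=\pi\,\E\bigl[\tfrac12(1-W_1^{-2})_+\bigr].
\]
This is zero if $t\le1$, so let $t>1$. The distribution function of $W_1$ is $F/(1-q)$ on $[0,t]$. It is concave, so $W_1$ is a mixture of uniform distributions $U[0,y]$ with $y\ge0$. Under $U[0,y]$ the expectation above is
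\[
\frac{(y-1)_+^2}{2y^2}\le\frac4{27}\cdot\frac y2,
\]
with equality at $y=3$. Hence $R\le\frac4{27}\pi m$. Since $\E[K]=2-\pi$, inequality \eqref{eq:budget} gives $\pi m\le1-(1-\pi)(t-1)\le1$.

\emph{Lower bound.} For $0<\varepsilon<1/6$ and large $H$, take the regular distribution
\[
F=(\tfrac12+2\varepsilon)\,U[0,\varepsilon]+(\tfrac12-3\varepsilon)\,U[0,4]+\varepsilon\,U[0,H].
\]
A value exceeds $4$ with probability $q=\varepsilon(1-4/H)$, and
\[
P(q)\le\E[\min(v,4)]\le\varepsilon/2+(1-6\varepsilon)+4\varepsilon<1 .
\]
So pooling the values above $4$ respects the budget, and $\OPT(F)\ge(2q-q^2)H/2$.

Given a revelation mechanism, apply Lemma~\ref{lem:cond} with $t=4$ and $k=0$. Feasibility gives $b_{1,0}+b_{2,0}\le1$, so $a_{1,0}+a_{2,0}\le3/2$. An agent $i$ drawn from $U[0,H]$ contributes at most $(H/2)a_{i,0}+1$ in expectation when her opponent is drawn from $U[0,4]$, and at most $H/2$ otherwise. Agents from the first two components contribute at most $4$ in total. So the welfare is at most
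\[
\frac{\varepsilon H}2\Bigl(\tfrac32(\tfrac12-3\varepsilon)+2(\tfrac12+3\varepsilon)\Bigr)+O(1).
\]
As $H\to\infty$, the ratio of the two bounds tends to $(2-\varepsilon)/(7/4+3\varepsilon/2)$. Letting $\varepsilon\to0$ gives $8/7$.
\end{proof}

\section{Welfare Approximation for Irregular Distributions}\label{s:irr}

The first claim of Theorem~\ref{thm:upper} holds for every distribution. We combine it with the argument by which \citet[Section 6]{FH18} bound the optimum by twice the all-pay welfare, restated here in quantile space.

\begin{corollary}
For every $n\ge2$ and every $F$, the clinching auction has welfare at least $\OPT(F)/(2\beta)$.
\end{corollary}

\begin{proof}
Take any BIC and interim IR mechanism. By permuting the agents at random we may assume it is symmetric. Let $y(q)$ be its non-increasing interim allocation at quantile $q$. By \eqref{eq:wel} and Theorem~\ref{thm:upper}, it suffices to show that its cumulative allocation is at most $2A^\star$. On $[q^\dagger,1]$ it is at most $Y=A^\star$.

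Let $0<u<q<q^\dagger$. Then $v(q)z_n(q)\ge P(q)>1$. Type $v(q)$ does not gain by reporting $v(u)$, and payments lie in $[0,1]$. So $v(q)(y(u)-y(q))\le1$. Monotonicity and feasibility give $y(q)\le z_n(q)$. Hence $y(u)\le2z_n(q)$. Letting $q\uparrow q^\dagger$ gives $y(u)\le2z_n(q^\dagger)$, and integrating over $u$ gives the claim on $[0,q^\dagger]$.
\end{proof}

\appendix

\section{Evaluation of the Constant}\label{app:const}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Let $N$ be Poisson with mean $\mu$, and let $\nu=1/z$. Note that $\mu<\nu<\mu+1$. For $J\ge1$ put $\ell_J(\mu)=\sum_{j=1}^J\Pr[K_\mu=j](1-jz)$. Then $\ell_J\le\ell$, with equality for $J=\lfloor\nu\rfloor$. Since $jzc_j=(1-e^{-\mu})\mu^{j-2}/(j-1)!$, the sum telescopes to
\[
\ell_J(\mu)=\frac{\mu^J/J!-\Pr[N\ge J]}{e^\mu-1}.
\]
In particular,
\[
\ell_2(\mu)=\frac{\mu^2/2-1+(1+\mu)e^{-\mu}}{e^\mu-1}.
\]
So $1/(1-\ell_2)$ is the function maximized in \eqref{eq:beta}. From $e^{2.15}=8.584858\ldots$ we get $\ell_2(2.15)>0.22125$. We now bound $\ell(\mu)$ for each value of $J=\lfloor\nu\rfloor$.

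\emph{Case $J=1$.} The bound $\ell_1\le0.221$ is equivalent to
\[
\phi(\mu):=\mu+e^{-\mu}-0.221e^\mu\le0.779=\phi(0).
\]
The derivative of $\phi$ has the sign of $-(0.221y^2-y+1)$, where $y=e^\mu$. So the only interior local maximum is at the larger root, which lies in $(3.03,3.04)$. There $\phi<\ln3.04+1/3.03-0.221\cdot3.03<0.773$.

\emph{Case $J=3$.} Here $2.8<\mu<4$, so $\Pr[N\ge3]\ge1-7.72e^{-2.8}>1/2$. Therefore $\ell_3\le0.221$ follows from
\[
e^{-\mu}\mu^3/6\le4.5e^{-3}<0.225<0.221+0.279e^{-\mu}.
\]

\emph{Case $J\ge4$.} Here $\mu>3$. By Stirling's bound, $\Pr[N=J]\le J^Je^{-J}/J!\le(2\pi J)^{-1/2}<0.2$. Hence $\ell_J\le\Pr[N=J]/(1-e^{-\mu})<0.2/0.95<0.221$.

\emph{Case $J=2$.} Here $1.5<\mu<3$. With $c=0.2213$, let
\[
\psi(\mu)=\mu^2/2-1+(1+\mu)e^{-\mu}-c(e^\mu-1).
\]
Then $\psi'=\mu(1-e^{-\mu})-ce^\mu$, and $\psi'''=(2-\mu)e^{-\mu}-ce^\mu$ is negative for $\mu\ge1$. So $\psi'$ is concave on $[1.5,\infty)$. Direct evaluation gives
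\[
\psi'(1.5)>0,\qquad-0.0003<\psi'(2.15)<0,\qquad\psi(2.15)<-0.0003 .
\]
By concavity, $\psi'>-0.0003$ on $[1.5,2.15]$ and $\psi'<0$ afterwards. Thus $\psi\le\psi(2.15)+0.65\cdot0.0003<0$ on $[1.5,\infty)$. That is, $\ell_2<0.2213$ there.

We have shown that $\ell(\mu)\le0.221$ unless $\ell(\mu)=\ell_2(\mu)$ and $\mu\in[1.5,3]$. Since $\ell_2\le\ell$ everywhere, $\ell^\star$ is the maximum of $\ell_2$. It is attained in $[1.5,3]$ and lies in $(0.22125,0.2213)$. This gives $\beta=1/(1-\ell^\star)$ and the bounds in \eqref{eq:beta}.
\end{proof}

\end{document}
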